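\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf Pathwise uniqueness of dissipative solutions to the variational wave equation with stochastic forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

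\begin{abstract}
We prove that dissipative solutions of the one-dimensional variational wave equation with additive noise are pathwise unique. This holds for all data of finite energy and through gradient blow-up, as long as the solution takes values in an interval where the first two derivatives of $c^{-1/2}$ do not vanish, $c$ being the wave speed. The noise needs one mode without zeros, so a single Brownian motion is enough. Dissipative martingale solutions are then strong solutions, and for a class of speeds the Cauchy problem has exactly one global dissipative solution.
\end{abstract}

\medskip
{\bf AMS Classification:} 35R60, 60H15, 60H50, 35L70, 35A02

\medskip
{\bf Key words:} Stochastic PDEs, Variational wave equation, Dissipative solutions, Pathwise uniqueness, Comparison principle, Cameron--Martin theorem.

\tableofcontents

\section{Introduction}

The subject of this paper is the equation
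\begin{equation}\label{eq}
\mathrm{d}u_t-c(u)\big(c(u)u_x\big)_x\ud t=\Phi\ud W,\qquad t>0,\quad x\in\T=\R/\Z,
\end{equation}
where $W$ is a cylindrical Wiener process. Guelmame and Vovelle \cite{GV} showed that smooth solutions of \eqref{eq} can blow up, and they constructed global dissipative martingale solutions. Their construction is by compactness and does not tell whether the initial data and the noise determine the solution. We prove that they do, under nondegeneracy conditions on $\Phi$ and $c$.

The equation with $\Phi=0$ models orientation waves in nematic liquid crystals \cite{HS}. Its solutions develop infinite gradients \cite{GHZ}, and there are two standard ways to continue them. Conservative solutions keep the energy that concentrates. They exist \cite{BZ} and are unique \cite{BCZ}. Dissipative solutions lose this energy. For monotone $c$ they were constructed by Zhang and Zheng \cite{ZZ03,ZZ05}, and later by Bressan and Huang \cite{BH} from a discontinuous semilinear system in characteristic coordinates. Their uniqueness is raised in \cite{BH} and is recorded as an open problem in \cite{GV,GV25}. It is known for related equations with only one family of characteristics, namely the Hunter--Saxton equation \cite{Daf} and the Camassa--Holm equation \cite{Jam,Gru}.

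With noise, the Hunter--Saxton equation is treated in \cite{HKP}. Pang \cite{Pang} proved pathwise uniqueness for a viscous variational wave equation with transport noise. We know of no published uniqueness theorem for dissipative solutions of the inviscid equation after blow-up, with or without noise. Our proof depends on the noise in an essential way, and in this respect it belongs with results on well-posedness by noise such as \cite{GP,FGP,GM}.

The difficulty is the following. Call a characteristic \emph{dead} once the Riemann invariant that it carries has reached $+\infty$. Given two solutions, let $D$ be the set, in characteristic coordinates, where they disagree about which characteristics are dead. The area of $D$ controls the difference of the solutions. The converse control fails, because the death set is not crossed transversally where both invariants are large \cite{BH}.

We bound $|D|$ by averaging over the noise. The argument has two parts.

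First we add a small force $\mu Ke^{Kt}\phi(x)$, with $K$ large and $\phi$ of one sign. We show that this force moves all the deaths, in both families, in the same direction, \emph{for as long as} $|D|\lesssim K^{3/4}|\mu|e^{Kt}$. The direct effect of the force is proportional to $(c^{-1/2})''$. The feedback between deaths in the two families is not small, but it preserves order and has gain one in $L^1$.

Next we couple solutions for many values of $\mu$. While they are ordered, the sets $D$ of disjoint parameter intervals are disjoint. By a covering argument, the bound on $|D|$ can fail only for a small fraction of the parameters. The Cameron--Martin theorem turns this fraction into a probability.

The idea that a monotone family behaves well at most parameters is familiar from Struwe's monotonicity trick \cite{Str}. Here monotonicity is not known in advance, and it is propagated together with the good behaviour.

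The result has two limits. It says nothing about $\Phi=0$. It also stops when $u$ reaches a zero of $c'$ or of $(c^{-1/2})''$, and a speed that is bounded above and away from zero on all of $\R$ always has such values.

Section~\ref{sec:main} contains the hypotheses and the main theorems. In Section~\ref{sec:char} we show that every dissipative solution satisfies a semilinear system in characteristic coordinates. The comparison principle is proved in Section~\ref{sec:comp}, and the probabilistic argument is given in Section~\ref{sec:prob}.

\section{The equations and main results}\label{sec:main}

\subsection{The stochastic variational wave equation}

Let $W=\sum_jB_j\mathbf e_j$ be a cylindrical Wiener process on a separable Hilbert space $\mathfrak U$ with orthonormal basis $(\mathbf e_j)$, and let $\sigma_j=\Phi\mathbf e_j$. We assume that
\begin{equation}\label{Hnoise}
\sum_j\|\sigma_j\|_{H^3(\T)}^2<\infty,\qquad \phi:=\Phi\mathbf e\ \text{ has no zero, for some unit vector }\mathbf e\in\mathfrak U .
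\end{equation}
For example, $\Phi\ud W$ may be any nonzero multiple of $\mathrm dB_1$. By \eqref{Hnoise}, $\Phi W\in C^{1/3}([0,T];C^2(\T))$ almost surely, for all $T$.

The speed $c$ is smooth and positive on an open interval $\cI$, and
\begin{equation}\label{Hc}
c'>0,\qquad (c^{-1/2})''\neq0\qquad\text{on }\cI .
\end{equation}
The case $c'<0$ reduces to this one on replacing $u$ by $-u$. We put
\begin{equation}\label{coef}
a=\frac{c'}{4c},\qquad k=\frac a{\sqrt c},\qquad v=\int^u\!\sqrt c,\qquad \kappa=c\,\frac{\mathrm dk}{\mathrm dv}=-\frac{\sqrt c}2\,(c^{-1/2})'' .
\end{equation}
We choose the sign of $\mathbf e$ so that $\kappa\phi>0$. The initial data are
\[
u(0)=u_0\in H^1(\T),\qquad u_t(0)=u_1\in L^2(\T),\qquad u_0(\T)\subset\cI .
\]
The Riemann invariants are $R=u_t-c(u)u_x$ and $S=u_t+c(u)u_x$, with initial values $R_0,S_0$. Subscripts $\pm$ denote positive and negative parts.

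\subsection{Uniqueness and strong solutions}

\begin{definition}[Dissipative solution]\label{def}
Let $g\in C([0,\infty);C^2(\T))$ with $g(0)=0$. A continuous function $u\colon[0,\tau^*)\times\T\to\cI$ with $u(0)=u_0$ is a dissipative solution with forcing $g$ if
\begin{enumerate}
\item $(R,S)$ is weakly continuous from $[0,\tau^*)$ to $L^2(\T)^2$ and tends strongly to $(R_0,S_0)$ as $t\downarrow0$;
\item $(u_t-g)_t=(c^2u_x)_x-cc'u_x^2$ in the sense of distributions;
\item $\|R_-\|_{L^\infty(\T)}+\|S_-\|_{L^\infty(\T)}\in L^1_{\rm loc}(0,\tau^*)$.
\end{enumerate}
It is maximal if $\tau^*=\infty$ or if its range lies in no compact subset of $\cI$. A dissipative solution of \eqref{eq} is an adapted process, on a stochastic basis carrying $W$, that is almost surely a maximal dissipative solution with forcing $\Phi W$.
\end{definition}

No energy inequality and no higher integrability are assumed.

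We use the following existence result \cite[Theorem~2.5 and Proposition~6.4]{GV}. Suppose that $c\in C^\infty(\R)$, $0<c_1\le c\le c_2$, $0\le c'\le c_3$, $\inf c'(u_0)>0$ and $\sum_j\|\sigma_j\|_{W^{1,\infty}}^2<\infty$. Then, on some stochastic basis, there is a global adapted process that satisfies 1 and 2 with $g=\Phi W$, and
\[
\mathbb E\big(\|R_-(t)\|_{L^\infty}+\|S_-(t)\|_{L^\infty}\big)\le C_T(1+t^{-1}),\qquad 0<t\le T .
\]
In particular it satisfies 3.

\begin{thm}[Pathwise uniqueness]\label{th:uniq}
Assume \eqref{Hnoise} and \eqref{Hc}. Two dissipative solutions of \eqref{eq} on the same stochastic basis, with the same Wiener process and the same initial data, have almost surely the same lifetime and coincide.
\end{thm}

\begin{thm}[Strong solutions]\label{th:strong}
Assume \eqref{Hnoise} and \eqref{Hc}. For all initial data as above and on every stochastic basis, \eqref{eq} has exactly one dissipative solution. It is adapted to the completed filtration of $W$, and its law does not depend on the basis.

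If moreover $\cI=\R$, $c$ is bounded and $c^{-1/2}$ is Lipschitz continuous, then $\tau^*=\infty$ almost surely.
\end{thm}

\begin{remark}[Examples]
The global statement applies to $c(u)=(1+\sqrt{1+u^2}-u)^{-2}$. Up to the change $u\to-u$, condition \eqref{Hc} holds for $c=e^u$ on $\R$ and for $c=u^p$ on $(0,\infty)$ if $p\ne0,-2$. For the liquid crystal speed $c^2=K_1\cos^2u+K_3\sin^2u$ with $K_1\neq K_3$, it excludes finitely many angles in each period.
\end{remark}

\begin{remark}[The lifetime]
The time $\tau^*$ concerns only the range of $u$. The invariants $R$ and $S$ may be unbounded from the start, and may blow up any number of times before $\tau^*$. For a speed as in \cite{GV}, the theorems show that the martingale solutions constructed there are strong and unique until they leave $\cI$.
\end{remark}

\paragraph{Notations.} We fix an integer $T\ge1$, a number $M\ge e^2\|\phi\|_{L^\infty}$, and compact intervals $I,I'\subset\cI$ with $u_0(\T)\subset\operatorname{int}I$ and $I\subset\operatorname{int}I'$. Constants $C$ depend only on these, on $c$, on $\Phi$ and on the initial data. We write $y\asymp z$ for $z/C\le y\le Cz$. Functions on $\T$ are extended periodically to $\R$.

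\section{Dissipative solutions in characteristic coordinates}\label{sec:char}

This section is deterministic. The coordinates are those of \cite{BZ}, and without forcing the system below is that of \cite{BH} in other unknowns. As in \cite{Daf,BCZ}, the point is to derive it from an arbitrary weak solution.

\subsection{The semilinear system}

Let $X\mapsto x_0^+(X)$ be the inverse of $x\mapsto-\int_0^x(1+R_0^2)$, and let $Y\mapsto x_0^-(Y)$ be the inverse of $x\mapsto\int_0^x(1+S_0^2)$. For $Z=(X,Y)$ put
\[
\varrho(Z)=x_0^-(Y)-x_0^+(X),\qquad \cD=\{\varrho\ge0\}.
\]
The function $\varrho$ increases strictly in $X$ and in $Y$. The \emph{past} of $Z$ is the set of points of $\cD$ with $X'\le X$ and $Y'\le Y$. The shift $x\mapsto x+1$ acts on $\cD$ as a translation, and areas and compactness of periodic sets are understood modulo this translation. We write $\int^Z\ud Y$ for the integral over the vertical segment from $\partial\cD$ to $Z$, and $\int^Z\ud X$ for the horizontal one.

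\begin{proposition}[Characteristic system]\label{prop:char}
Let $u$ be a dissipative solution on $[0,T']$, $T'\le T+1$, with values in $I'$ and forcing $g+\int_0^tf$. Assume $g(0)=0$, $\sup_t\|g\|_{C^2}\le M$ and $\int_0^{T'}\|f\|_{L^\infty}\ud t\le M$.

Then $\|u\|_{C^{1/2}}\le C$, and the problems
\[
\dot x^\pm=\pm c(u(t,x^\pm)),\qquad x^+(0)=x_0^+(X),\quad x^-(0)=x_0^-(Y)
\]
have unique solutions. Let $(t,x)(Z)$ be their meeting point, and evaluate all functions there. Where this point exists, $t\asymp\varrho$, and there are functions $\alpha,\beta,\gamma,\delta$ with the following properties. Put
\[
A=\alpha_+,\qquad\Gamma=\gamma_+,\qquad\chi^+=\mathbf 1_{\alpha>0},\qquad\chi^-=\mathbf 1_{\gamma>0}.
\]
\begin{enumerate}
\item On every vertical line,
\begin{equation}\label{txv}
t_Y=c^{-1/2}\Gamma^2,\qquad x_Y=c^{1/2}\Gamma^2,\qquad v_Y=\Gamma\delta+g\Gamma^2 .
\end{equation}
\item On almost every vertical line,
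\begin{equation}\label{ab}
\alpha_Y=-m_1\beta-m_2A,\qquad\beta_Y=-m_3A+m_2\beta,
\end{equation}
where
\[
m_1=k\Gamma^2,\qquad m_2=kg\Gamma^2,\qquad m_3=k\chi^-\delta^2+2kg\Gamma\delta+c^{1/2}g_x\Gamma^2-f\,t_Y .
\]
\item The values of $\alpha,\beta$ on $\partial\cD$ depend only on the initial data, and $\alpha>0$ there. We have $\alpha^2+\beta^2\asymp1$, and $\beta\ge1/C$ where $\alpha\le0$.
\item The same holds on horizontal lines, with $(\alpha,\beta)$ and $(\gamma,\delta)$ exchanged and $x$ replaced by $-x$.
\end{enumerate}
The functions $\chi^\pm$ depend only on $u$. Finally $|v|\le C_0$, where $C_0$ depends on $I'$ only through upper bounds for $c$ and $a$.
\end{proposition}

If the two characteristics do not meet during the lifetime of the solution, we set $t=\infty$ and $\chi^\pm=0$.

\subsection{Derivation of the system}

\begin{proof}[Proof of Proposition~\ref{prop:char}]
Put $P=R-g$ and $Q=S-g$. Then $c_x=2a(Q-P)$, and
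\begin{gather}
(c^{-1/2})_t+(c\,c^{-1/2})_x=-2aRc^{-1/2},\label{law1}\\
P_t+(cP)_x=c_xP+a(P^2-Q^2)+F,\qquad F=2ag(P-Q)-cg_x+f.\label{law2}
\end{gather}
We treat forward characteristics. Backward ones are symmetric.\medskip

\textbf{Step 1. (Integration between characteristics)}
Let $\rho_t+(c\rho)_x=H\in L^1$, with $\rho$ weakly continuous in $L^2$. For two forward characteristics $x_1\le x_2$,
\begin{equation}\label{between}
\frac{\mathrm d}{\mathrm dt}\int_{x_1}^{x_2}\rho\ud x=\int_{x_1}^{x_2}H\ud x .
\end{equation}
To see this, use a cut-off that is affine on the intervals $[x_i,x_i+\eps]$. The error is at most
\[
\sum_i\frac1\eps\int_{x_i}^{x_i+\eps}|c-c(x_i)|\,|\rho|\ud x\le\sum_i\|c_x\|_{L^2(x_i,x_i+\eps)}\|\rho\|_{L^2(x_i,x_i+\eps)},
\]
which tends to zero boundedly in time.

Apply \eqref{between} to \eqref{law1} and use the bound on $R_-$. By Gronwall's lemma, characteristics issued at a time $t_0>0$ are unique forward in time and are Lipschitz functions of their starting points.\medskip

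\textbf{Step 2. (Equations along characteristics)}
Let $x^+(t,X)$ and $x^-(t,Y)$ be Lipschitz monotone parametrizations of the two families on $[t_0,T']$, with $J^+=-\partial_Xx^+\ge0$ and $J^-=\partial_Yx^-\ge0$. Change variables in \eqref{between} with $\rho=1$, $c^{-1/2}$ and $P$. For almost every $X$, the function $\rho J^+$ has an absolutely continuous representative in $t$, with derivative $HJ^+$.

By \eqref{law1} and the bound on $R_-$, $J^+$ remains zero once it has vanished. Before that time,
\[
\dot P=a(P^2-Q^2)+F .
\]
Put $A=(J^+/2\sqrt c)^{1/2}$ and $\beta=PA$. While $J^+>0$,
\begin{equation}\label{ode}
\dot A=-a(\beta+gA),\qquad\dot\beta=ag\beta-(aQ^2+2agQ+cg_x-f)A .
\end{equation}

Let $Y$ be a Lebesgue point of the map $Y\mapsto J^-(\cdot,Y)\in C([t_0,T'])$. At time $t(X,Y)$, the distance between the characteristics $X$ and $Y+\eps$ is $\eps J^-+o(\eps)$, and it closes at speed $2c+o(1)$. Hence, for every $X$,
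\begin{equation}\label{tY}
t_Y=J^-/2c\qquad\text{for almost every }Y.
\end{equation}
On the preimage of a null set under $(t,X)\mapsto(t,x^+)$ we have $J^+=0$ almost everywhere. So, for almost every $X$ and while $J^+>0$, the function $Q$ in \eqref{ode} agrees for almost every $t$ with its representative along the backward characteristics. We can therefore convert integrals in $t$ into integrals in $Y$ by \eqref{tY}.\medskip

\textbf{Step 3. (Energy flux)}
We use the truncated energy $b(\xi)=\xi^2-(\xi-n)_+^2$, as in \cite{ZZ05,GV}. While $J^+>0$,
\[
\frac{\mathrm d}{\mathrm dt}\big(J^+b(P)\big)=J^+\big(aB(P,Q)+b'(P)F\big),\qquad B(P,Q)=(Q-P)\big(2b(P)-(P+Q)b'(P)\big).
\]
Since $b\ge0$, the integrated identity holds with $\le$ after $J^+$ has vanished. We compute
\[
B(P,Q)+B(Q,P)=\begin{cases}0,&P,Q\le n,\\-2(P-Q)(P-n)(Q+n),&Q\le n<P,\\-4n(P-Q)^2,&P,Q>n.\end{cases}
\]
Let $m(t)=\|P_-\|_{L^\infty}+\|Q_-\|_{L^\infty}$. Each of the two terms is bounded by $C(n+m)(n^2+P^2+Q^2)$, which is integrable for $t\ge t_0>0$. Their sum is at most $4(P^2+Q^2)m\mathbf 1_{m>n}$, whose integral tends to zero as $n\to\infty$.

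Add the inequalities for the two families, integrate over one period of labels, and let $n\to\infty$. Gronwall's lemma and the strong continuity at $t=0$ give $\|(P,Q)(t)\|_{L^2}\le C_0$.

Now do the same in a triangle bounded by $t=t_0$ and two characteristics, following each characteristic until it meets the opposite side. This bounds $\int J^-Q^2\ud Y$ along the forward side. By \eqref{tY},
\begin{equation}\label{flux}
\int_{\{t>t_0,\ J^+>0\}}cQ^2(t,x^+)\ud t\le C_0\qquad\text{for almost every }X .
\end{equation}
Here $C_0$ is independent of $t_0$, and depends on $I'$ only through upper bounds for $c$ and $a$.\medskip

\textbf{Step 4. (The initial time)}
By \eqref{ode} and \eqref{flux}, $J^+(1+P^2)$ is comparable to its value at $t_0$ for as long as $J^+>0$. Thus any two forward characteristics satisfy
\[
|x_2(t)-x_1(t)|\le C\,\Big|\int_{x_1(t_0)}^{x_2(t_0)}(1+P^2)(t_0,x)\ud x\Big| .
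\]
Let $t_0\downarrow0$ and use $P(t_0)\to R_0$ in $L^2$. Characteristics issued at time zero are unique, and they are $C$-Lipschitz in the label $X$ of the statement. So Step~2 applies with these labels and $t_0=0$. The bound \eqref{flux} holds with $t_0=0$ by monotone convergence, and $A^2+\beta^2\asymp1$ while $A>0$.

Define $\Gamma,\delta$ in the same way from $J^-$ and $Q$. Then \eqref{tY} gives the first two equations in \eqref{txv}, and \eqref{ode} becomes \eqref{ab} with $\alpha=A$. If $A$ reaches zero, then $|\beta|\ge1/C$ at that point, and $\beta>0$ because $A$ arrives from above. We continue $(\alpha,\beta)$ by $\alpha_Y=-m_1\beta$, $\beta_Y=m_2\beta$. This keeps $\alpha\le0$ and $\beta\asymp1$.\medskip

\textbf{Step 5. (The equation for $v$)}
Fix any $X$. Since $v_t+cv_x=\sqrt c\,S$, the error estimate of Step~1 gives
\[
\frac{\mathrm d}{\mathrm dt}\,\frac1\eps\int_{x^+}^{x^++\eps}v\ud x=\frac1\eps\int_{x^+}^{x^++\eps}\sqrt c\,S\ud x+o(1).
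\]
Integrate in time and write $\mathrm dx=J^-\ud Y$ on the right. The function $SJ^-$ is bounded and continuous in $t$, and a backward characteristic spends a time $\eps/2c+o(\eps)$ in the strip. In the limit, $v_Y=SJ^-/2\sqrt c=\Gamma\delta+g\Gamma^2$.

By the Cauchy--Schwarz inequality, $v$ is $\frac12$-H\"older in $t$ along characteristics. With the energy bound this gives $\|u\|_{C^{1/2}}\le C$. Lastly, almost every point $(t,x)$ lies on a characteristic with $J^+(t)>0$ that satisfies \eqref{flux}. Along it $\dot v=\sqrt c\,(Q+g)$, so $|v|\le C_0$.
\end{proof}

\section{A conditional comparison principle}\label{sec:comp}

\subsection{Statement}

This section is also deterministic. Let $K$ be large and put
\[
h(t)=e^{Kt}-1,\qquad h_1(t)=\int_0^th,\qquad h_2(t)=\int_0^th_1,\qquad\zeta=K^{-1/4}.
\]
The symbol $o(1)$ denotes a quantity that tends to zero as $K\to\infty$, uniformly in the solutions and in $\mu$.

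Assume $\sup_{t\le T+1}\|g\|_{C^2}<M$. Let $u$ and $\tilde u$ be maximal dissipative solutions with the same data and with forcings $g$ and $g+\mu h\phi$ on $[0,T+1]$, where $|\mu|\le1$. Let $\varsigma$ be the first time at which one of them reaches $\partial I'$, or $|\mu|e^{Kt}=e^2$, or $t=T+1$.

We apply Proposition~\ref{prop:char} on $[0,\varsigma]$ to both solutions, with the same $g$. We take $f=0$ for $u$, and $f=\mu\dot h\phi$ for $\tilde u$. Tildes refer to $\tilde u$, and $\Delta q=\tilde q-q$ is a difference at a fixed point $Z$. The disagreement set is $D=D^+\cup D^-$, where
\[
D^+=\{\Delta\chi^+\ne0,\ \chi^-=1\},\qquad D^-=\{\Delta\chi^-\ne0,\ \chi^+=1\}.
\]

The function $g$ is not Lipschitz in time, so the effect of replacing $t$ by $\tilde t$ in $g$ needs a separate hypothesis. Let a subscript $*$ denote the value in the solution whose meeting time is the smaller. Put
\begin{equation}\label{N}
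N(Z)=\int^Z\big[G(\tilde t,x_*)-G(t,x_*)\big]\,q_*\ud Y,\qquad(G,q)\in\{(g,\Gamma^2),\ (g,\Gamma\delta),\ (g_x,\Gamma^2)\},
\end{equation}
and define three horizontal integrals in the same way. We say that the pair $(u,\tilde u)$ is \emph{regular} if each of these six integrals satisfies
\begin{equation}\label{reg}
|N(Z)|\le\eps\big(K+\log_+(1/\eps)\big)^{3/4}
\end{equation}
whenever $t(Z),\tilde t(Z)<\varsigma$ and $|\Delta t|\le\eps$ on the segment of integration.

\begin{proposition}[Conditional comparison]\label{prop:comp}
Let $K$ be large enough and let $(u,\tilde u)$ be regular. Let $\tau\le T$ be such that $u$ takes values in $I$ on $[0,\tau]$. Assume $e^{-K(T+1)}\le|\mu|\le e^{-K\tau}$ and
\begin{equation}\label{area}
|D\cap\{t\le s\}|\le2K^{3/4}|\mu|e^{Ks}\qquad\text{for all }s\le\tau .
\end{equation}
Then $\|u-\tilde u\|_{L^\infty([0,\tau]\times\T)}\le C/K$, and on $\{t\le\tau\}$ we have
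\begin{equation}\label{order}
|\Delta t|\le1/K,\qquad\mu\,\Delta\chi^+\le0\quad\text{and}\quad\mu\,\Delta\chi^-\le0\quad\text{almost everywhere}.
\end{equation}
\end{proposition}

These hypotheses are in force until the end of the section. Every estimate has a mirror image in which the two families are exchanged, and we use both.

\subsection{Weighted estimates}

Define the weights
\[
E=|\mu|h(t),\qquad\ell=\min(t,1/K),\qquad\omega=A+\tilde A+\ell,\qquad\varpi=\Gamma+\tilde\Gamma+\ell .
\]
On $\{t\le\tau\}$ we have $E\le1$ and $\ell^{1/2}\le\zeta^2$. Also $|\mu|h_1\asymp E\ell$, $|\mu|h_2\asymp E\ell^2$ and $E/\ell\asymp|\mu|Ke^{Kt}$.

Let $A_\wedge=\min(A,\tilde A)$ and $\Gamma_\wedge=\min(\Gamma,\tilde\Gamma)$. The effect of the disagreement set on one vertical line is measured by
\[
d^+(Z)=\int^ZA_\wedge|\Delta\chi^-|\ud Y,\qquad d_1^+(Z)=\int^Z\big(t(Z)-t\big)A_\wedge|\Delta\chi^-|\ud Y .
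\]
The mirror quantities are $d^-$ and $d^-_1$.

\begin{lem}[Size of the difference]\label{lem:size}
We have $\varsigma\ge\tau+2/K$ and $\|u-\tilde u\|_{L^\infty([0,\tau]\times\T)}\le C/K$. On $\{t\le\tau\}$,
\[
|\Delta v|\le CE\ell,\qquad|\Delta t|+|\Delta x|\le CE\ell^2,
\]
and the estimates \eqref{N1}--\eqref{dflux} below hold with $\cN\le C$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:size}]
By H\"older continuity, $\varsigma\ge2/K$. Put $\tau'=\min(\tau,\varsigma-2/K)$. We first work on a set
\[
\cD'=\{t\le\tau',\ \varrho\le\varrho_0\}\qquad\text{on which }|\Delta t|\le1/K .
\]
This set contains the past of each of its points. Since $\tilde t\asymp t$, we have $|\Delta t|\le C\ell$ on it. In Steps 1 to 5 we evaluate $E$ and $\ell$ at $\max(t,\eta)$, where $0<\eta<1/K$. No constant depends on $\eta$.\medskip

\textbf{Step 1. (Summation rules)}
For $Z'$ in the past of $Z$, put $\vartheta(Z')=t(Z)-t(Z')+\ell(Z)$. Then
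\[
\ell(Z')\le\ell(Z),\qquad E(Z')\le CE(Z)e^{-\vartheta(Z')/\ell(Z)}.
\]
On a vertical segment $[Z',Z]$, the integral of $\varpi^2$ and the variations of $A$ and $\tilde A$ are at most $C\vartheta(Z')$, by \eqref{txv} and \eqref{ab}. Cut the segment into pieces of duration $\ell(Z)$ and use the Cauchy--Schwarz inequality. For $i,j\in\{0,1,2\}$ this gives
\begin{equation}\label{W1}
(E\omega^i)(Z')\le C(E\omega^i)(Z),\qquad\int^ZE\omega^i\varpi^j\ud Y\le C(E\omega^i\ell^{j/2})(Z).
\end{equation}
Suppose next that, for all $Z'$ on the segment,
\[
\Big|\int^{Z'}n\ud Y\Big|\le n_0E(Z'),\qquad|F(Z)|+\operatorname{Var}_{[Z',Z]}F\le F_0\big(\vartheta(Z')/\ell(Z)\big)^2 .
\]
Integration by parts and the same cutting give
\begin{equation}\label{W2}
\Big|\int^ZFn\ud Y\Big|\le Cn_0F_0E(Z).
\end{equation}
Note also that $\int^Z(|m_3|+|\tilde m_3|)\ud Y\le C$. In what follows, weights outside an integral are evaluated at $Z$.\medskip

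\textbf{Step 2. (The coefficients)}
Let $|\Delta\gamma|^\sharp$ be the maximum of $|\Delta\gamma|$ over the horizontal segment that ends at the given point. Let $\cN\ge1$ be the least number such that the following bounds and their mirror images hold on $\cD'$:
\begin{align}
\int^Z|\Delta\delta|\ud Y&\le\cN\zeta E,&\int^Z|\Delta\gamma|^\sharp\ud Y&\le\cN\zeta E\ell,\label{N1}\\
\int^Z\varpi|\Delta\delta|\ud Y&\le\cN E\ell,&\int^Z\varpi|\Delta\gamma|\ud Y&\le\cN E\ell^2,\label{N2}\\
|\Delta v|&\le\cN E\ell,&|\Delta t|+|\Delta x|&\le\cN E\ell^2.\label{N3}
\end{align}
It is finite because $\eta>0$.

Apply \eqref{reg} with $\eps=\cN E\ell^2\ge|\mu|\ell^3$. Since $K+\log_+(1/\eps)\le C/\ell$, we get $|N|\le C\cN\zeta E\ell$. For $(G,q)$ as in \eqref{N},
\[
\Delta(Gq)=N_Y+O\big(|\Delta q|+|q_*|\,|\Delta x|\big).
\]
Let $b$ be either $k\delta^2$ or $\tilde k\tilde\delta^2$, and define $n_3$ by
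\[
\Delta m_3=b\,\Delta\chi^--\tilde f\,\tilde t_Y+n_3 .
\]
The functions $k$ and $c$ have bounded variation along vertical lines. So \eqref{W1}--\eqref{N3} give
\begin{equation}\label{dm}
\begin{gathered}
\int^Z|\Delta m_1|\ud Y\le C\cN E\ell^2,\qquad\Big|\int^Zn_3\ud Y\Big|\le C\cN\zeta E,\\
\Big|\int^Z\Delta(g\Gamma^2)\ud Y\Big|+\Big|\int^Z\Delta m_2\ud Y\Big|\le C\cN\zeta E\ell .
\end{gathered}
\end{equation}

\textbf{Step 3. (Pointwise bounds)}
Subtracting the equations \eqref{ab}, we find
\begin{align*}
(\Delta\alpha)_Y&=-m_1\Delta\beta-\tilde\beta\Delta m_1-\tilde A\Delta m_2-m_2\Delta A,\\
(\Delta\beta)_Y&=-A_\wedge\Delta m_3+\tilde\beta\Delta m_2+m_2\Delta\beta+O\big((|m_3|+|\tilde m_3|)|\Delta\alpha|\big).
\end{align*}
By \eqref{dm} and \eqref{W2},
\begin{align}
\Big|\Delta\alpha+\int^Zm_1\Delta\beta\ud Y\Big|&\le C\cN(E\ell^2+\zeta E\ell\omega)+C\int^Z\Gamma^2|\Delta\alpha|\ud Y,\label{Ia}\\
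\Big|\Delta\beta-\int^Z\tilde fA_\wedge\ud\tilde t\,\Big|&\le C(\cN\zeta E\omega+d^+)\notag\\
&\qquad+C\int^Z\Big[\Gamma^2|\Delta\beta|+(|m_3|+|\tilde m_3|)|\Delta\alpha|\Big]\ud Y.\label{Ib}
\end{align}
The integral containing $\tilde f$ is $O(E\omega)$. Put $\Lambda=1+\cN\zeta$. We apply Gronwall's lemma first to $|\Delta\alpha|+|\Delta\beta|$, and then to \eqref{Ia} alone. The result is
\begin{equation}\label{point}
|\Delta\beta|\le C(\Lambda E\omega+d^+),\qquad|\Delta\alpha|^\sharp\le C(\Lambda E\ell\omega+\cN E\ell^2+d_1^+).
\end{equation}

\textbf{Step 4. (The disagreement set)}
Let $D_Z$ be the part of $D^+$ in the past of $Z$. This past meets a bounded number of periods, so \eqref{area} yields
\begin{equation}\label{mom}
\iint_{D_Z}e^{3\vartheta/4\ell(Z)}\ud X\ud Y\le C\zeta E/\ell .
\end{equation}
On a vertical line, the set $\{\Delta\chi^+\neq0\}$ is an interval. On this interval one of $\alpha,\tilde\alpha$ is positive. The other decreases from zero, at a rate at least $1/C$ in its own time. So the duration of the interval in that solution is at most $C|\Delta\alpha|^\sharp$. The duration in the other solution differs from it by at most $2\sup|\Delta t|$. Integrating in $X$ and using \eqref{N1} and \eqref{N3}, we obtain
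\begin{equation}\label{lag}
\iint_{D_Z}(\Gamma^2+\tilde\Gamma^2)\ud X\ud Y\le C\cN\zeta E\ell .
\end{equation}
By \eqref{mom}, \eqref{lag} and the Cauchy--Schwarz inequality,
\[
\iint_{D_Z}\vartheta^j\Gamma_\wedge\le C\cN^{1/2}\zeta E\ell^j,\qquad j=0,1,2 .
\]
We also have
\[
\iint_{D_Z}\vartheta\,(\Gamma^2+\tilde\Gamma^2)\le C\cN(\zeta\log K)E\ell^2 .
\]
Indeed, \eqref{lag} applies where $\vartheta\le4\ell\log K$. The remaining part is empty unless $\ell=1/K$, and then \eqref{mom} applies.

Finally, let $Z'$ be on the vertical segment ending at $Z$. At any point of the horizontal segment ending at $Z'$ we have $\varpi(Z')\le\Gamma+\tilde\Gamma+C\vartheta$. By Fubini's theorem,
\begin{equation}\label{dflux}
\begin{aligned}
\int^Zd^-\ud Y&\le C\cN^{1/2}\zeta E,&\qquad\int^Zd_1^-\ud Y&\le C\cN^{1/2}\zeta E\ell,\\
\int^Z\varpi\,d^-\ud Y&\le C\cN\zeta E\ell,&\int^Z\varpi\,d_1^-\ud Y&\le C\cN(\zeta\log K)E\ell^2 .
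\end{aligned}
\end{equation}

\textbf{Step 5. (Closing the estimate)}
Integrate the mirror image of \eqref{point} along a vertical line, with and without the factor $\varpi$. By \eqref{W1} and \eqref{dflux}, the bounds \eqref{N1} and \eqref{N2} hold with $\cN$ replaced by
\[
\cN'=C(\cN^{1/2}+\cN\zeta\log K).
\]
By \eqref{txv} and \eqref{dm}, it follows that $|\Delta v|\le C\cN'E\ell$. Then
\[
|\Delta t|+|\Delta x|\le C\int^Z\big(\varpi|\Delta\gamma|+\varpi^2|\Delta v|\big)\ud Y\le C\cN'E\ell^2 .
\]
Hence $\cN\le C\cN'$, and so $\cN\le C$ for large $K$. Now let $\eta\to0$.\medskip

\textbf{Step 6. (Continuation)}
The maximum of $|\min(\tilde t,\varsigma)-t|$ over $\{t\le\tau',\ \varrho\le\varrho_0\}$ is continuous in $\varrho_0$ and vanishes for $\varrho_0=0$. We have shown that it is at most $CK^{-2}$ whenever it is at most $1/K$. So the estimates hold on all of $\{t\le\tau'\}$.

Every point of $[0,\tau']\times\R$ is a meeting point of characteristics of $u$. Since $\|\tilde u\|_{C^{1/2}}\le C$, we get $|u-\tilde u|\le C/K$ up to time $\tau'$. If $\tau'<\tau$, then one of the solutions reaches $\partial I'$ at time $\varsigma=\tau'+2/K$. This is impossible, because both are then within $CK^{-1/2}$ of $I$.
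\end{proof}

\subsection{The leading term}

\begin{lem}[Expansion of $\Delta m_1$]\label{lem:lead}
On $\{t\le\tau\}$,
\[
\Delta m_1=\mu h_1\phi\,(\kappa-2a^2)\,t_Y+n_1,\qquad\int^Z|n_1|\ud Y=o(1)E\ell^2 .
\]
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:lead}]
On a vertical segment $[Z',Z]$, smooth functions of $u$ vary by at most $C\vartheta^{1/2}$, while $\phi$, $A$ and $\tilde A$ vary by at most $C\vartheta$. Moreover $h(\tilde t)=(1+O(\ell))h(t)$. We freeze these factors at $Z$ in \eqref{Ib} and use \eqref{point}:
\[
\Delta\beta=\mu h\phi A+O(\zeta E\omega+E\ell+d^+).
\]
We insert this in \eqref{Ia}, where $m_1\ud Y=a\ud t$, and freeze again:
\begin{equation}\label{La}
\Delta\alpha=-\mu h_1a\phi A+O(\zeta E\ell\omega+E\ell^2+d_1^+).
\end{equation}
Since $|\mu h_1a\phi|<1$, the same formula holds for $\Delta A$.

By \eqref{txv}, \eqref{N1}, \eqref{dm}, \eqref{dflux} and the mirror formula for $\Delta\delta$,
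\[
\Delta v=\int^Z\Gamma\Delta\delta\ud Y+O(\zeta E\ell)=\mu h_1\sqrt c\,\phi+O(\zeta E\ell).
\]
Together with the mirror image of \eqref{La}, this gives
\[
\Delta(k\Gamma^2)=\mu h_1\phi\Big(\sqrt c\,\frac{\mathrm dk}{\mathrm dv}-2ka\Big)\Gamma^2+O\big(\zeta E\ell\varpi^2+E\ell^2\varpi+\varpi d_1^-\big).
\]
The first term is the announced one, because $\Gamma^2=\sqrt c\,t_Y$. The integral of the remainder is $O(\zeta\log K)E\ell^2$, by \eqref{W1} and \eqref{dflux}.
\end{proof}

\subsection{Order of the deaths}

\begin{proof}[Proof of Proposition~\ref{prop:comp}]
Only the signs in \eqref{order} remain to be proved. Mark with $\bullet$ the solution whose characteristics should die first, which is $\tilde u$ if $\mu>0$ and $u$ if $\mu<0$. Mark the other one with $\circ$. The sets where the order is violated are
\[
V^\pm=\{t\le\tau,\ \chi^\pm_\bullet=1,\ \chi^\pm_\circ=0\}.
\]
Define the clock $\mathsf t=t+\tilde t$ and the bounded densities
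\[
\nu^+=(k\beta^2\Gamma^2)_\bullet\,\mathbf 1_{V^+},\qquad\nu^-=(k\delta^2A^2)_\bullet\,\mathbf 1_{V^-}.
\]
We claim that there is a constant $L$ such that, on almost every vertical line that meets $V^+$,
\begin{equation}\label{claim}
\int e^{-L\mathsf t}\nu^+\ud Y<\int e^{-L\mathsf t}\nu^-\ud Y .
\end{equation}
On the other vertical lines the left-hand side is zero. So \eqref{claim} implies $\iint e^{-L\mathsf t}\nu^+\le\iint e^{-L\mathsf t}\nu^-$ over one period, with strict inequality if $|V^+|>0$. The mirror image gives the opposite inequality, which is strict if $|V^-|>0$. Both integrals are finite, and therefore $|V^+|=|V^-|=0$.

To prove \eqref{claim}, fix such a line and let $Z$ be the first zero of $\alpha_\circ$ on it.\medskip

\textbf{Step 1. (Angles)}
Before $Z$, write $(\alpha,\beta)=\sqrt p\,(\sin\psi,\cos\psi)$ in each solution, with $0<\psi<\pi$. By \eqref{ab},
\begin{equation}\label{psi}
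\begin{aligned}
\psi_Y&=-m_1\cos^2\psi-m_2\sin2\psi+m_3\sin^2\psi,\\
(\log p)_Y&=-(m_1+m_3)\sin2\psi+2m_2\cos2\psi .
\end{aligned}
\end{equation}
We have $\psi_\circ(Z)=0$ and $\xi:=\psi_\bullet(Z)>0$. Put $\theta=\mathsf t(Z)-\mathsf t$, so that $\theta\le C\vartheta$. Integrating \eqref{psi} backward from $Z$, we get
\begin{equation}\label{back}
\begin{gathered}
\psi_\circ=a_\circ(Z)\big(t_\circ(Z)-t_\circ\big)+O(\theta^{3/2}),\qquad\operatorname{Var}_{[\cdot,Z]}\psi_\circ\le C\theta,\\
\psi_\bullet+\big|\log(p_\bullet/p_\bullet(Z))\big|\le C(\xi+\theta).
\end{gathered}
\end{equation}
Subtract the two equations for $\psi$, with $b=(k\delta^2)_\bullet$ in the definition of $n_3$. This gives
\[
(\Delta\psi)_Y=\mathcal S+b\,\Delta\chi^-\sin^2\psi_\bullet+\mathcal L\,\Delta\psi,
\]
where
\begin{gather*}
\mathcal S=-\Delta m_1\cos^2\psi_\circ-\Delta m_2\sin2\psi_\circ+(n_3-\tilde f\,\tilde t_Y)\sin^2\psi_\circ,\\
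|\mathcal L|\le C\mathsf t_Y+C(1+|m_3|+|\tilde m_3|)(\psi_\circ+\psi_\bullet).
\end{gather*}
Let $\Pi(Z')=\exp\int_{Z'}^Z\mathcal L\ud Y$. It has variation at most $C$, and $|\log\Pi|\le C(\xi+\theta)$. Since $\xi=\operatorname{sgn}(\mu)\Delta\psi(Z)$ and $\operatorname{sgn}(\mu)\Delta\chi^-\le\mathbf 1_{V^-}$,
\begin{equation}\label{duh}
\xi\le\operatorname{sgn}(\mu)\int^Z\Pi\,\mathcal S\ud Y+\int^Z\Pi\,\frac{\nu^-}{p_\bullet}\ud Y .
\end{equation}

\textbf{Step 2. (The effect of the force)}
By \eqref{dm}, \eqref{back} and \eqref{W2}, the terms containing $\Delta m_2$ and $n_3$ contribute $O(\zeta E\ell^2)$ to $\int^Z\Pi\mathcal S$. In the other two terms we may replace $\Pi$ by $1$, with an error $(O(\xi)+o(1))E\ell^2$. Lemma~\ref{lem:lead} gives
\[
\int^Z\Delta m_1\cos^2\psi_\circ\ud Y=\mu\phi(\kappa-2a^2)h_2+o(1)E\ell^2 .
\]
By \eqref{back}, the bound $|\Delta t|\le C\ell^2$ and the identity $\int_0^t\dot h(s)(t-s)^2\ud s=2h_2(t)$,
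\[
\int^Z\tilde f\sin^2\psi_\circ\ud\tilde t=2\mu\phi a^2h_2+o(1)E\ell^2 .
\]
The terms in $a^2$ cancel. Since $\kappa\phi\ge1/C$, we conclude that
\[
\operatorname{sgn}(\mu)\int^Z\Pi\,\mathcal S\ud Y=-|\mu|\kappa\phi h_2+\big(O(\xi)+o(1)\big)E\ell^2\le\Big(C\xi-\frac1C\Big)E\ell^2 .
\]
This is negative if $\xi<C^{-2}$. Otherwise it is less than $\xi/2$, and the resulting factor $2$ in \eqref{duh} is at most $e^{C'\xi}$ for another constant $C'$. Put $\bar p=p_\bullet(Z)$. In both cases \eqref{duh} and \eqref{back} give a constant $C_1$ such that
\begin{equation}\label{in}
\bar p\,\xi\,e^{-C_1\xi}<\int^Ze^{C_1\theta}\nu^-\ud Y .
\end{equation}

\textbf{Step 3. (The effect on the other family)}
On our line, $V^+$ is an interval that starts at $Z$. We show that
\[
\Theta:=\int\nu^+\ud Y\le\bar p\,\xi(1+C\xi).
\]
Since $\Theta\le C$, it is enough to consider small $\xi$. Then, in the solution $\bullet$, $A\le C\xi$ and $\beta\ge1/C$ at $Z$. By \eqref{ab} and $\alpha^2+\beta^2\asymp1$, $A$ is nonincreasing and $\beta$ remains positive on the whole interval. The bound follows by integrating $(A\beta)_Y=-m_1\beta^2-m_3A^2$.

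We also have $\nu^+\le C\mathsf t_Y$. Using $1-e^{-y}\le y/(1+y/2)$, we get
\[
\int e^{-L(\mathsf t-\mathsf t(Z))}\nu^+\ud Y\le\int_0^\Theta e^{-Ly/C}\ud y\le\frac{\Theta}{1+L\Theta/2C}\le\bar p\,\xi\,\frac{1+C\xi}{1+L\bar p\xi/2C}.
\]
Because $\xi<\pi$ and $\bar p\asymp1$, the last expression is at most $\bar p\,\xi e^{-C_1\xi}$ for a large enough constant $L\ge C_1$. With \eqref{in}, this proves \eqref{claim}.
\end{proof}

\section{Averaging over shifts of the noise}\label{sec:prob}

\subsection{A coupled family of solutions}

Fix a dissipative solution of \eqref{eq}. We regard it as a random element of a Polish space, by recording its paths stopped on leaving each of a sequence of compact intervals that exhaust $\cI$. Let $\mathcal K(w,\cdot)$ be its conditional law given $W=w$. For almost every $w$, this law is carried by maximal dissipative solutions with forcing $\Phi w$. Since the solution is adapted, the conditional law of its restriction to $[0,t]$ depends only on $w|_{[0,t]}$. Both properties are preserved by Cameron--Martin shifts of $w$.

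Let $K$ be a large integer and put $\eps_K=e^{-K(T+1)}$. We keep $h$ constant after time $T+1$. Given $W$, sample independently
\[
u^\lambda\sim\mathcal K(W+\lambda h\mathbf e,\cdot),\qquad\lambda\in\eps_K\Z .
\]
Then $u^\lambda$ has forcing $\Phi W+\lambda h\phi$. As in the Yamada--Watanabe construction \cite{YW,Kur}, $W$ is a Wiener process for the filtration $(\mathcal F_t)$ generated by $W$ and all the $u^\lambda$.

By the Cameron--Martin theorem, the law on $[0,t]$ of the shifted family $(W+\lambda h\mathbf e,(u^{\lambda+\mu})_\mu)$ has the density
\begin{equation}\label{CM}
\mathcal Z_\lambda(t)=\exp\Big(\lambda\int_0^t\dot h\ud\langle W,\mathbf e\rangle-\frac{\lambda^2}2\int_0^t\dot h^2\ud s\Big)
\end{equation}
with respect to the law of $(W,(u^\mu)_\mu)$.

Characteristics are unique, hence adapted, so their meeting times are stopping times. The functions $J^\pm$, $PJ^+$ and $QJ^-$ of Section~\ref{sec:char} are derivatives of adapted processes with respect to the label. They therefore have jointly measurable adapted versions.

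\subsection{Estimate of the time shifts}

Let $g=\Phi W$, and let $\Omega_M$ be the event $\|g\|_{C^{1/3}([0,T+1];C^2)}<M$.

\begin{lem}[Regularity of the pairs]\label{lem:reg}
As $K\to\infty$, the probability that $\Omega_M$ occurs and that some pair $(u^0,u^\mu)$ with $0<|\mu|\le1$ is not regular tends to zero.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:reg}]
Fix $\mu$. Reduce $\varsigma$, if necessary, to the first time at which $\|g\|_{C^2}=M$. This changes nothing on $\Omega_M$. Let $t_*\le t^*$ be the two times $t\wedge\varsigma$ and $\tilde t\wedge\varsigma$ in increasing order. For $\eps=2^{-j}$, $j\ge0$, and $\varrho(Z)\le C$, put
\[
N^\eps(Z)=\int^Z\operatorname{sgn}(\Delta t)\,q_*\big[G(t^*\wedge(t_*+\eps),x_*)-G(t_*,x_*)\big]\ud Y .
\]
The integrand is taken to be zero where $t_*=\varsigma$. Then $N^\eps=N$ whenever the conditions attached to \eqref{reg} hold.

The quantities $\operatorname{sgn}(\Delta t)$, $q_*$ and $x_*$ are $\mathcal F_{t_*}$-measurable on $\{t_*<\varsigma\}$. By the stochastic Fubini theorem, $N^\eps(Z)=\sum_i\int H_i\ud B_i$, with predictable integrands such that
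\[
|H_i(s)|\le C\|\sigma_i\|_{C^1}\int^Z\Gamma_*\mathbf 1_{t_*<s\le(t_*+\eps)\wedge\varsigma}\ud Y .
\]
By \eqref{txv}, the integral of $\Gamma_*^2$ over the same set is at most $C\eps$. The Cauchy--Schwarz inequality then gives
\[
\sum_i\int H_i^2\ud s\le C\eps\int\!\!\int^Z\mathbf 1_{t_*<s\le t_*+\eps}\ud Y\ud s\le C\eps^2 .
\]
Hence $\Pro(|N^\eps(Z)|>\eps y)\le2e^{-y^2/C}$.

On $\Omega_M$, the function $N^\eps$ is $\frac13$-H\"older in $Z$ with constant $CK$. Indeed, its integrand is bounded and vanishes on $\partial\cD$, and $t,x,\Gamma,\delta$ are $CK$-Lipschitz in $X$ in both solutions up to time $\varsigma$. If the order of the two times changes between $X$ and $X'$, or if $t_*$ reaches $\varsigma$, then the increment of $G$ is $O(|X-X'|^{1/3})$ at both points.

So it is enough to bound $N^\eps$ on a net of $C(K/\eps)^6$ points. Take $y=(K+j)^{3/4}/8$ and sum over the net, over $j$ and over $\mu$. The exceptional probability is at most
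\[
Ce^{K(T+1)}\sum_{j\ge0}(2^jK)^6\exp\big(-(K+j)^{3/2}/C\big),
\]
which tends to zero. Outside the exceptional event, \eqref{reg} follows for $\eps\le1$ by rounding $\eps$ up to a dyadic number. For $\eps>1$ it follows from $|N|\le C$.
\end{proof}

\subsection{A covering argument}

For $0\le n<KT$ put
\[
t_n=n/K,\qquad r_n=K^{-5/8}e^{-n},\qquad\Lambda_n=\eps_K\Z\cap[-r_n,r_n].
\]
Note that $\eps_K\le r_n$. Let $t^\lambda$ be the meeting time for $u^\lambda$. Let $D(\lambda,\mu)$ and $D^\pm(\lambda,\mu)$ be the disagreement sets of the pair $(u^\lambda,u^{\lambda+\mu})$. We define $\cE_n(\lambda)$ as the event that, for some rational $s\in(t_n,t_{n+1}]$:
\begin{enumerate}
\item[(a)] $u^\lambda$ takes values in $I$ on $[0,s]$;
\item[(b)] for every $\mu\in\eps_K\Z$ with $0<|\mu|\le2r_n$, the pair $(u^\lambda,u^{\lambda+\mu})$ satisfies \eqref{order} on $\{t^\lambda\le s\}$;
\item[(c)] for at least one such $\mu$,
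\[
|D(\lambda,\mu)\cap\{t_n<t^\lambda\le s\}|\ge\tfrac12K^{3/4}|\mu|e^n .
\]
\end{enumerate}
Because of the bound on $\Delta t$ in (b), this event depends only on the family up to time $t_{n+2}$. It is the event $\cE_n(0)$ for the shifted family.

\begin{lem}[Large disagreement sets are unlikely]\label{lem:cover}
We have $\sum_{n<KT}\Pro(\cE_n(0))\le CK^{-1/8}$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
\textbf{Step 1. (Counting)}
Fix a realization, and let $\mathcal B_n$ be the set of $\lambda\in\Lambda_n$ for which $\cE_n(\lambda)$ occurs. For each $\lambda\in\mathcal B_n$ choose $s_\lambda$ and $\mu_\lambda$ as in (c). By the Vitali covering lemma, there is a subset $\mathcal B_n'$ such that the intervals $[\lambda-|\mu_\lambda|,\lambda+|\mu_\lambda|]$, $\lambda\in\mathcal B_n'$, are disjoint and their triples cover $\mathcal B_n$. Hence
\begin{equation}\label{vit}
\frac{\#\mathcal B_n}{\#\Lambda_n}\le\frac7{r_n}\sum_{\lambda\in\mathcal B_n'}|\mu_\lambda| .
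\end{equation}
We claim that the sets
\[
D^\pm_{n,\lambda}=D^\pm(\lambda,\mu_\lambda)\cap\{t_n<t^\lambda\le s_\lambda\},\qquad n<KT,\quad\lambda\in\mathcal B_n',
\]
have bounded overlap, up to null sets.

First fix $n$ and one family of characteristics, and write $\chi_\lambda$ for its indicator in $u^\lambda$. Suppose that a point lies in the sets of two parameters $\lambda<\lambda'$.
\begin{itemize}
\item If $\mu_\lambda,\mu_{\lambda'}>0$, then (b) gives $\chi_{\lambda+\mu_\lambda}=0$ and $\chi_{\lambda'}=1$ at this point. But $\lambda'-2r_n\le\lambda+\mu_\lambda<\lambda'$, which contradicts (b) for $\lambda'$.
\item If $\mu_\lambda,\mu_{\lambda'}<0$, then $\chi_\lambda=0$ and $\chi_{\lambda'+\mu_{\lambda'}}=1$. This contradicts (b) for $\lambda$.
\end{itemize}
So for fixed $n$ the overlap is at most two in each family.

Next suppose that a point lies in sets indexed by $(n,\lambda)$ and $(n',\lambda')$, with $n<n'$. Then $|\lambda-\lambda'|\le2r_n$, so $|t^{\lambda'}-t^\lambda|\le1/K$ at this point by (b). Hence $n'\le n+2$, and the claim follows.

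By (a), all these sets lie in $\{\varrho\le2T\max_Ic\}$, which has finite area. Therefore (c) gives
\[
\sum_n\sum_{\lambda\in\mathcal B_n'}K^{3/4}|\mu_\lambda|e^n\le C .
\]
We combine this with \eqref{vit} and take expectations:
\begin{equation}\label{avg}
\sum_n\frac1{\#\Lambda_n}\sum_{\lambda\in\Lambda_n}\Pro(\cE_n(\lambda))\le CK^{5/8-3/4}=CK^{-1/8}.
\end{equation}

\textbf{Step 2. (Change of measure)}
For $\lambda\in\Lambda_n$ we have $\lambda^2\int_0^{t_{n+2}}\dot h^2\le CK^{-1/4}$. By \eqref{CM} and the Gaussian tail bound,
\[
\Pro(\cE_n(0))\le2\,\Pro(\cE_n(\lambda))+\Pro\big(\mathcal Z_\lambda(t_{n+2})<\tfrac12\big)\le2\,\Pro(\cE_n(\lambda))+e^{-K^{1/4}/C}.
\]
Average over $\lambda\in\Lambda_n$, sum over $n$, and use \eqref{avg}.
\end{proof}

\subsection{Pathwise uniqueness and strong existence}

\begin{proof}[Proof of Theorem~\ref{th:uniq}]
For a solution $u$, let $\tau(u)$ be the minimum of $T$ and of the first time at which $u$ reaches $\partial I$. Suppose that $\Omega_M$ occurs, that all the pairs $(u^0,u^\mu)$ with $0<|\mu|\le1$ are regular, and that no event $\cE_n(0)$ occurs. We claim that
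\begin{equation}\label{step}
|D(0,\mu)\cap\{t_n<t^0\le s\}|<K^{3/4}|\mu|e^n
\end{equation}
whenever $t_n<s\le\min(t_{n+1},\tau(u^0))$ and $0<|\mu|\le2r_n$.

The left-hand side is continuous in $s$, because $\nabla t^0\neq0$ almost everywhere on $D(0,\mu)$. If the claim fails, there is therefore a first time $s$ at which equality holds for some $\mu$. Let $n$ be such that $s\in(t_n,t_{n+1}]$. Summing over the steps up to $n$ shows that \eqref{area} holds with $\tau=s$ for every $\mu$ with $0<|\mu|\le2r_n$. For these $\mu$ we also have $|\mu|e^{Ks}\le1$. Proposition~\ref{prop:comp} then gives (b) on $\{t^0\le s\}$. So $\cE_n(0)$ occurs, with a rational time slightly smaller than $s$. This contradiction proves \eqref{step}.

By \eqref{step}, Proposition~\ref{prop:comp} applies with $\mu=\eps_K$ and $\tau=\tau(u^0)$. With Lemmas~\ref{lem:reg} and~\ref{lem:cover}, we obtain
\begin{equation}\label{close}
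\Pro\Big(\sup_{t\le\tau(u^0)}\|u^0(t)-u^{\eps_K}(t)\|_{L^\infty}>C/K\Big)\le\Pro(\Omega_M^c)+o(1).
\end{equation}
Let $\hat u^0$ be one more sample from $\mathcal K(W,\cdot)$, independent of the others given $W$. The pair $(\hat u^0,u^{\eps_K})$ has the same law as $(u^0,u^{\eps_K})$, so it satisfies \eqref{close} too. The law of $(u^0,\hat u^0)$ does not depend on $K$. Let $K\to\infty$ and then $M\to\infty$. By the triangle inequality, $u^0=\hat u^0$ almost surely up to the time $\tau(u^0)\wedge\tau(\hat u^0)$.

Since $I$ and $T$ are arbitrary and both solutions are maximal, they have the same lifetime and are equal. Thus $\mathcal K(w,\cdot)$ is a Dirac mass for almost every $w$.

Now let $u$ and $u'$ be as in the theorem. Choose one of them by an independent fair coin, tossed at time zero. The result is a dissipative solution, so its conditional law given $W$ is a Dirac mass. Hence $u=u'$ almost surely.
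\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:strong}]
Let $\cI_n\Subset\cI$ be increasing open intervals that contain $u_0(\T)$ and exhaust $\cI$. Extend $c|_{\cI_n}$ to a speed on $\R$ that satisfies the hypotheses of the existence theorem quoted in Section~\ref{sec:main}. Stop the resulting martingale solution when it reaches $\partial\cI_n$. This gives a dissipative solution for the interval $\cI_n$.

By the preceding proof, its conditional law given $W$ is a Dirac mass. So it is a function of $W$, and its restriction to $[0,t]$ is almost surely a function of $W|_{[0,t]}$. It can therefore be realized on any stochastic basis. By Theorem~\ref{th:uniq} these solutions extend one another as $n$ increases, and their union is a maximal solution for $\cI$. By Theorem~\ref{th:uniq} again, every solution is this same function of $W$. In particular its law does not depend on the basis.

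Under the additional hypotheses, $c$ and $a=-\frac12\sqrt c\,(c^{-1/2})'$ are bounded on $\R$. Also $\sqrt{c(u)}\ge1/(C(1+|u|))$, so $|v|\to\infty$ as $|u|\to\infty$. By the last assertion of Proposition~\ref{prop:char}, $u$ is almost surely bounded on $[0,\tau^*\wedge T)\times\T$ for every $T$. Maximality then gives $\tau^*=\infty$.
\end{proof}

\end{document}
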